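\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}{\mathrm{av}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The recombination threshold for the gene's-eye view\\ of quantitative genetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models of polygenic adaptation usually neglect the correlations between the loci that control a trait. Courau, Lambert and Schertzer justified this for the $L$-locus Wright--Fisher diffusion with selection, mutation and recombination. They proved that allele frequencies have a McKean--Vlasov limit when log-fitness is quadratic and the recombination rate $\rho$ exceeds $L^2$ by logarithmic factors, and they left the optimal scaling of $\rho$ open. We give a necessary and sufficient condition for the limit to hold at all loci and from all initial conditions: the sums $\sum_{k\neq j}(1+\rho r_{jk})^{-1}$ must tend to zero uniformly in $j$, where $r_{jk}$ is the probability that a recombination separates loci $j$ and $k$. The recombination measure is arbitrary, and log-fitness is any non-constant $\mathcal C^3$ function of the trait. The threshold is $\rho\gg L$ for free recombination and $\rho\gg L\ln L$ for crossing-over. We also obtain a rate of convergence.
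\end{abstract}

\tableofcontents

\section{Introduction}
This article determines how much recombination is needed for the many genes behind a quantitative trait to evolve independently. Selection and random sampling both create correlations between loci, known as linkage disequilibria, and recombination removes them. When recombination dominates, a population can be described by its allele frequencies alone.

The study of this regime goes back to Kimura's quasi-linkage equilibrium \cite{Kimura}, which was developed into a perturbation theory for many loci in \cite{BT,NS}. Diffusion limits under strong recombination were proved for a fixed number of loci \cite{Ethier,EL}, and a deterministic model with infinitely many loci was treated in \cite{ESW}. Work on finite populations with many selected loci often takes linkage equilibrium as a hypothesis; see \cite{DJ} for a recent example.

Courau, Lambert and Schertzer \cite{CLS} removed this hypothesis. They let the number $L$ of loci and the recombination rate $\rho$ grow together, and showed that a typical locus then feels the others only through a mean field. They call this description the gene's-eye view. Their theorem, which to our knowledge is the best available, needs $\rho$ to be larger than $L^2$. We keep their model and their conclusion, and find the exact condition under which the conclusion holds.

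\subsection{Definition of the model}
A genotype is an element of $\{-1,+1\}^L$, and a population is a probability measure $\x$ on genotypes. Let $g=(g^j)_{j\in[L]}$ have law $\x$. For complex functions $h,h'$ of $g$, we write $\x[h]$ for the mean, $\Cov_\x[h,h']=\x[hh']-\x[h]\x[h']$ and $\Var_\x[h]=\x[|h-\x[h]|^2]$. The marginal of $\x$ on $I\subseteq[L]$ is $\x^I$. The parameters are as follows.

\medskip
\noindent{\bf Recombination.} At rate $\rho>0$, a genome is formed from one parent on $I$ and another on $I^c$, where $I\subseteq[L]$ has law $\nu$.

\smallskip
\noindent{\bf Mutation.} Each locus mutates to $\pm1$ at rate $\theta^{(\pm)}\geq0$. Put $|\theta|=\theta^{(+)}+\theta^{(-)}$. The mutation generator is $\mathcal M=|\theta|\sum_{\ell}(P_\ell-\mathrm{Id})$, where $P_\ell$ averages over $g^\ell=\pm1$ with weights $\theta^{(\pm)}/|\theta|$ (equal weights if $|\theta|=0$).

\smallskip
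\noindent{\bf Selection.} The trait is $Z=\frac1L\sum_j g^j$ and the log-fitness is $F=LU(Z)$, with $U\in\mathcal C^3([-1,1])$.

\medskip
The population $(\X_t)_{t\ge0}$ is the Wright--Fisher diffusion of \cite[Section 1.1]{CLS} with these parameters. That is, for every function $h$,
\begin{equation}\label{eq:model}
\dd\X_t[h]=\Big(\rho\sum_{I}\nu(I)\big(\X_t^I\otimes\X_t^{I^c}-\X_t\big)[h]+\X_t[\mathcal Mh]+\Cov_{\X_t}[h,F]\Big)\dd t+\dd M_t(h),
\end{equation}
where the $M(h)$ are continuous martingales with $\dd\langle M(h),M(h')\rangle_t=\Cov_{\X_t}[h,h']\,\dd t$. As $L\to\infty$, the parameters $\rho,\nu$ and the possibly random initial condition $\X_0$ depend on $L$, while $U$ and $\theta^{(\pm)}$ are fixed.

\subsection{Propagation of chaos}
Let $p^j_t=\X_t[\one_{g^j=+1}]$ be the allele frequency at locus $j$, and let $\mu_t=\frac1L\sum_j\delta_{p_t^j}$. For a probability measure $\xi$ on $[0,1]$, set
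\[
\bar s(\xi)=2U'(\langle\xi,2\,\mathrm{Id}-1\rangle),\qquad b(\xi,x)=\bar s(\xi)x(1-x)+\theta^{(+)}(1-x)-\theta^{(-)}x .
\]
The limit found in \cite{CLS} is the McKean--Vlasov diffusion
\begin{equation}\label{eq:MV}
\dd f_t=b(\xi_t,f_t)\,\dd t+\sqrt{f_t(1-f_t)}\,\dd B_t,\qquad \xi_t=\mathscr L(f_t),\qquad\xi_0=m_0 .
\end{equation}
We metrize weak convergence on $[0,1]$ by $d(\mu,\xi)^2=\sum_{n\geq1}2^{-n}\langle\mu-\xi,x^n\rangle^2$. A sequence of initial conditions is \emph{admissible} if $\mu_0$ converges in law to a deterministic measure $m_0$. For such a sequence, the two conclusions of \cite[Theorem 1.1]{CLS} are a mean-field limit and the propagation of chaos.
\begin{enumerate}
\item[(MF)] For every $T>0$, $\sup_{t\leq T}d(\mu_t,\xi_t)\to0$ in probability.
\item[(PC)] Given loci $\ell_1^L<\dots<\ell_n^L$, if the law of $(p_0^{\ell_i^L})_{i\le n}$ converges to some $\mathfrak P_0$, then $(p^{\ell^L_i})_{i\le n}$ converges in law, uniformly on compact time intervals, to the solution of
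\begin{equation}\label{eq:PC}
\dd\bar p^i_t=b(\xi_t,\bar p_t^i)\,\dd t+\sqrt{\bar p_t^i(1-\bar p_t^i)}\,\dd B_t^i,\qquad i\le n,
\end{equation}
with initial law $\mathfrak P_0$ and independent Brownian motions $B^i$.
\end{enumerate}

Let $r_{jk}$ be the $\nu$-probability that $j$ and $k$ lie on different sides of $\{I,I^c\}$, so that $r_{jj}=0$. We measure the total linkage of a locus to the rest of the genome by
\[
\Lambda_j=\sum_{k\neq j}\frac1{1+\rho r_{jk}},\qquad\text{and set}\qquad\Lambda_{\max}=\max_j\Lambda_j,\qquad\Lambda_{\av}=\frac1L\sum_j\Lambda_j .
\]
We say that recombination is \emph{even} if there is a constant $C_\nu$, independent of $L$, such that
\begin{equation}\label{eq:even}
\max_j\sum_{k\in[L]}\frac1{h+r_{jk}}\leq\frac{C_\nu}{L}\sum_{j,k\in[L]}\frac1{h+r_{jk}}\qquad\text{for all }h>0 .
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $U\in\mathcal C^3([-1,1])$ be non-constant.
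\begin{enumerate}
\item For arbitrary recombination measures, the following are equivalent:
\begin{enumerate}
\item $\Lambda_{\max}\to0$;
\item for every admissible sequence of initial conditions, {\rm(MF)} holds, and {\rm(PC)} holds for every $n$ and every choice of loci.
\end{enumerate}
\item If recombination is even, then {\rm(MF)} holds for every admissible sequence of initial conditions if and only if $\Lambda_{\av}\to0$. In that case {\rm(PC)} holds for all loci such that $\max_{i\le n}\Lambda_{\ell_i^L}\to0$.
\end{enumerate}
\end{thm}

Let us compare this with \cite[Theorem 1.1]{CLS}. There $U$ is a polynomial of degree at most two, and the hypothesis is $\rho r^{**}\gg L^2\ln\rho$, where $r^{**}$ is the harmonic mean of the $r_{jk}$ over $j\ne k$. For (PC), two more conditions are imposed on the chosen loci. Since
\[
\Lambda_{\av}\leq\frac{L}{\rho r^{**}},\qquad\Lambda_{\max}\le L\Lambda_{\av},
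\]
part 1 contains that theorem and shows that the two additional conditions can be dropped. For even recombination, part 2 shows that $\rho r^{**}\gg L$ is enough for (MF).

The thresholds are explicit in the standard examples.
\begin{itemize}
\item {\bf Free recombination.} Here $r_{jk}=1/2$ for $j\neq k$, so $\Lambda_j=(L-1)/(1+\rho/2)$.
\item {\bf Single or multiple crossing-over.} Loci are equally spaced on $[0,1]$. There is one crossover point, or a Poisson process of them, with a fixed positive continuous density. Then $r_{jk}\asymp|j-k|/L$, so $\Lambda_j\asymp\sum_{m=1}^L(1+\rho m/L)^{-1}$ uniformly in $j$. This is of order $L\ln L/\rho$ when $\rho\geq L$, and it diverges when $\rho\le L$.
\end{itemize}
In both examples the sums on the left of \eqref{eq:even} are comparable for all $j$, so recombination is even. Hence the conditions in the last column below are sufficient for (MF) and (PC), and necessary already for (MF).
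\begin{center}
\begin{tabular}{l|c|c}
 & sufficient in \cite{CLS} & necessary and sufficient\\\hline
free recombination & $\rho\gg L^2\ln L$ & $\rho\gg L$\\
crossing-over & $\rho\gg L^2(\ln L)^2$ & $\rho\gg L\ln L$
\end{tabular}
\end{center}
It is observed in \cite{CLS} that putting two loci at the same position makes $r^{**}=0$, although one pair should not affect the mean field. Part 2 confirms this. The modified crossing-over model is still even, and (MF) still holds for $\rho\gg L\ln L$.

\subsection{Rate of convergence and trait variance}
For $a\geq1$ define
\begin{equation}\label{eq:eta}
\eta(a)=\max_j\sum_{k\in[L]}\frac1{a+\rho r_{jk}},\qquad\text{so that}\qquad\frac1a\le\eta(a)\leq\frac1a+\Lambda_{\max}.
\end{equation}

\begin{thm}\label{thm:rate}
There is $\eta_0\in(0,1)$, depending only on $U$ and $\theta^{(\pm)}$, with the following property. Suppose that $\eta(a)\leq\eta_0$, and let $\sigma_t^2=4\EE[f_t(1-f_t)]$. Then for every $\X_0$, $m_0$ and $T$,
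\[
\EE\sup_{t\leq T}d(\mu_t,\xi_t)+\EE\int_0^T\big|L\Var_{\X_t}[Z]-\sigma_t^2\big|\,\dd t\leq C\Big(\EE\, d(\mu_0,m_0)+\sqrt{\Lambda_{\av}}+\frac1{\sqrt L}\Big),
\]
where $C$ depends only on $U,\theta^{(\pm)},a,T$.
\end{thm}

The limit $\sigma_t^2$ was identified in \cite{CLS}. Under the stronger hypothesis made there, the variance converges uniformly in time after a short initial period.

\subsection{Significance and limitations}
\subsubsection{Related ideas}
The role of harmonic means of recombination rates was recognized by Bulmer \cite{Bulmer}. Formal calculations give linkage disequilibria a variance of order $1/(\rho r_{jk})$ \cite[Eq.~(11)]{NKS}. If these were independent, their sum over $k$ would have size $\sqrt{\Lambda_j}$. Corollary \ref{cor:error} proves an upper bound of this order.

The obstacle is that selection ties each linkage disequilibrium to those of higher order, as in the recursions of \cite{BT}. We control all orders at once by bounding covariances through the oscillations of a test function at each locus. Estimates of this form are familiar for Gibbs measures under Dobrushin's condition; see F\"ollmer \cite{Follmer}. The reduction of the problem to the quantities $\mathcal E^j$ and $D^{jk}$ defined below follows \cite{CLS}.

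\subsubsection{What remains open}
Like the theorem of \cite{CLS}, Theorem \ref{thm:main} allows any initial linkage disequilibrium, and our proof of necessity uses this freedom. From linkage equilibrium, a smaller $\rho$ may suffice. This is suggested by \cite[Eq.~(12)]{NKS} and by the simulations in \cite{CLS}, and we do not settle it. For recombination that is not even, we also do not know whether $\Lambda_{\av}\to0$ alone implies (MF).

\subsection{Outline of the paper}
Section \ref{sec:limit} establishes the well-posedness and stability of \eqref{eq:MV}. Section \ref{sec:conv} contains the covariance estimates, and proves Theorem \ref{thm:rate} and the sufficiency in Theorem \ref{thm:main}. Section \ref{sec:nec} proves necessity.

\section*{On notation}
\begin{tabular}{l|l}
$\tilde h$ & The centred function $h-\X_t[h]$\\\hline
$\Cov$, $\Var$ & Covariance and variance under $\X_t$\\\hline
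$\|\cdot\|$ & The norm $(\EE|\cdot|^2)^{1/2}$, where $\EE$ averages over the process\\\hline
$G_A$, $G$ & $G_A=\sum_{k\in A}g^k$ and $G=G_{[L]}=LZ$\\\hline
$\Lambda^a_j(A)$, $\Lambda_j^a$ & $\Lambda^a_j(A)=\sum_{k\in A\setminus\{j\}}(a+\rho r_{jk})^{-1}$ and $\Lambda_j^a=\Lambda_j^a([L])\le\min(\Lambda_j,\eta(a))$\\\hline
$q$ & The total rate $\rho+L|\theta|$\\\hline
$C$ & A constant that depends only on $U,\theta^{(\pm)}$ unless stated otherwise
\end{tabular}

\bigskip
Taking $h=\one_{g^j=+1}$ in \eqref{eq:model} gives
\begin{equation}\label{eq:p}
\dd p^j_t=\big(b(\mu_t,p^j_t)+\mathcal E^j_t\big)\dd t+\dd M^j_t,\qquad\dd\langle M^j,M^k\rangle_t=D_t^{jk}\,\dd t,
\end{equation}
where
\[
D^{jk}_t=\tfrac14\Cov[g^j,g^k],\qquad\mathcal E_t^j=\tfrac12\Cov[g^j,F]-\tfrac12U'(\X_t[Z])\Var[g^j].
\]
In particular $D^{jj}=p^j(1-p^j)$.

\section{Large genome limit}\label{sec:limit}
\subsection{Well-posedness}
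We use a classical fact due to Yamada and Watanabe (see \cite[Chapter IX, \S3]{RY}). If $\bar s(\xi_t)$ is replaced in \eqref{eq:MV} by a given continuous function $\beta(t)$, the equation has a pathwise unique strong solution $f^\beta$ in $[0,1]$. Moreover, for solutions driven by the same Brownian motion, $f^\beta-f^{\beta'}$ has no local time at $0$.

For a common initial value and $|\beta|,|\beta'|\le2\sup|U'|$, Tanaka's formula and Gr\"onwall's lemma give $\EE|f^\beta_t-f_t^{\beta'}|\leq e^{Ct}\int_0^t|\beta-\beta'|$. By Picard iteration, the map $\beta\mapsto2U'(2\EE f^\beta_\cdot-1)$ has a unique fixed point. Thus \eqref{eq:MV} is well posed. Pathwise uniqueness in each coordinate also gives uniqueness in law for \eqref{eq:PC}.

\subsection{Stability}
\begin{prop}\label{prop:stab}
Let $\mathcal E_t=\frac1L\sum_j|\mathcal E^j_t|$ and $Q_t=\frac1{L^2}\sum_{j,k}|D^{jk}_t|$. With $C$ depending also on $T$,
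\[
\EE\sup_{t\leq T}d(\mu_t,\xi_t)\leq C\Big(\EE\,d(\mu_0,m_0)+\EE\int_0^T\mathcal E_t\,\dd t+\Big(\EE\int_0^TQ_t\,\dd t\Big)^{1/2}\Big).
\]
\end{prop}
\begin{proof}
Put $v_n=\langle\mu_t-\xi_t,x^n\rangle$, $\beta=\bar s(\xi_t)$ and $b_n=n\theta^{(+)}+\binom n2$. Then $v_0=0$, and It\^o's formula gives
\[
\dd v_n=\big(n\beta(v_n-v_{n+1})+b_n(v_{n-1}-v_n)-n\theta^{(-)}v_n+\varrho_n\big)\dd t+\dd N_n .
\]
Here $|\varrho_n|\leq n(C|v_1|+\mathcal E_t)$, and the $N_n$ are martingales with $|\frac{\dd}{\dd t}\langle N_n,N_m\rangle|\leq nmQ_t$. The drift multiplied by $2v_n$ is at most
\[
n|\beta|(3v_n^2+v_{n+1}^2)+b_n(v_{n-1}^2-v_n^2)+2|v_n\varrho_n| .
\]
Sum over $n\ge1$ with weights $2^{-n}$. All the series converge uniformly, since $|v_n|\le1$. In the first two terms, the total coefficient of $2^{-n}v_n^2$ is at most $5n|\beta|+\frac12b_{n+1}-b_n$. This is bounded above in $n$, because $\frac12b_{n+1}-b_n\sim-n^2/4$. So $\Psi=d(\mu_t,\xi_t)^2$ has drift at most $C(\Psi+\sqrt\Psi\,\mathcal E_t+Q_t)$, and its bracket grows at rate at most $C\Psi Q_t$.

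Let $\varepsilon>0$ and $\Phi=\sqrt{\Psi+\varepsilon^2}$. By concavity of the square root,
\[
\dd\Phi\leq C(\Phi+\mathcal E_t+Q_t/\varepsilon)\,\dd t+\dd N,\qquad\dd\langle N\rangle\leq CQ_t\,\dd t,
\]
for a martingale $N$. Apply Gr\"onwall's lemma and Doob's inequality, and let $\varepsilon^2$ decrease to $\EE\int_0^TQ_t\,\dd t$.
\end{proof}

\section{Convergence above the threshold}\label{sec:conv}
\subsection{Heuristics and outline of the proof}
By Proposition \ref{prop:stab}, we must bound $\mathcal E^j$ and $D^{jk}$. For $U(z)=z$ we have $\mathcal E^j=2\sum_{k\neq j}D^{jk}$. Random sampling gives each term a size of about $(\rho r_{jk})^{-1/2}$, so estimating the terms one at a time requires $\rho\gg L^2$. We therefore keep the sum inside the covariance.

\medskip
\noindent{\bf Step 1.} We study $\Cov[G_A,\varphi]$, where $\varphi$ is a product of one-locus functions. Recombination and mutation act within this family (Lemma \ref{lem:ito}), and the effect of selection can be bounded in terms of the same family (Lemma \ref{lem:sel}).

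\smallskip
\noindent{\bf Step 2.} The whole family is then dominated by the solution of a linear system indexed by pairs of loci, which is under control when $\eta(a)$ is small (Proposition \ref{prop:apriori}).

\smallskip
\noindent{\bf Step 3.} With this bound in hand, we show that the covariance between one locus and the rest of the genome has size at most $\sqrt{\Lambda_j}$ (Proposition \ref{prop:root} and Corollary \ref{cor:error}).

\subsection{Evolution of the covariances}
Let $\mathcal F$ be the set of products $\varphi=\prod_{j\in[L]}\varphi_j(g^j)$ with complex factors satisfying $|\varphi_j|\leq1$. The factors are deterministic and are part of the data. Set
\[
\delta_j(\varphi)=|\varphi_j(1)-\varphi_j(-1)|,\qquad\delta(\varphi)=\sum_j\delta_j(\varphi),\qquad\varphi_I=\prod_{j\in I}\varphi_j(g^j).
\]
The set $\mathcal F$ is stable under products, and $\delta_j(\varphi\varphi')\leq\delta_j(\varphi)+\delta_j(\varphi')$. It is stable under $P_\ell$, which replaces the factor $\varphi_\ell$ by a constant. Any two values of $\varphi$ differ by at most $\delta(\varphi)$. It follows, by conditioning on $g^k$ for the second bound, that
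\begin{equation}\label{eq:trivial}
|\tilde\varphi|\leq\delta(\varphi),\qquad|\Cov[g^k,\varphi]|\leq\delta(\varphi)/2 .
\end{equation}
For $A\subseteq[L]$ and $\varphi\in\mathcal F$, define $Y_t(A,\varphi)=\Cov_{\X_t}[G_A,\varphi]$.

\begin{lem}\label{lem:ito}
The process $Y=Y_t(A,\varphi)$ has drift
\begin{align*}
&\rho\sum_I\nu(I)\Big(\X_t[\varphi_{I^c}]\,Y_t(A\cap I,\varphi_I)+\X_t[\varphi_I]\,Y_t(A\cap I^c,\varphi_{I^c})-Y\Big)\\
&\qquad+|\theta|\sum_\ell\big(Y_t(A,P_\ell\varphi)-Y\big)-(1+|\theta|)Y+\Gamma+\sum_{k\in A}\Cov[\tilde g^k\tilde\varphi,F],
\end{align*}
where $|\Gamma|\leq2|\theta|\sum_{k\in A}\delta_k(\varphi)$. Its martingale part $N$ satisfies $\dd\langle N,\overline N\rangle_t\leq\X_t[\tilde G_A^2|\tilde\varphi|^2]\,\dd t$.
\end{lem}
\begin{proof}
Apply It\^o's formula to $Y=\X_t[G_A\varphi]-\X_t[G_A]\X_t[\varphi]$. The second-order term is $-Y\dd t$. The first-order terms are the right side of \eqref{eq:model} with $h=\tilde G_A\tilde\varphi$, the centring constants being frozen. This gives the selection term and the bound on the bracket.

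Under $\X_t^I\otimes\X_t^{I^c}$, every $\tilde g^k$ is centred and the two blocks of loci are independent. Writing $\tilde G_A=\tilde G_{A\cap I}+\tilde G_{A\cap I^c}$ and $\varphi=\varphi_I\varphi_{I^c}$ gives the recombination term.

Finally, $\mathcal M(\tilde G_A\tilde\varphi)=\tilde G_A\,\mathcal M\varphi+\tilde\varphi\,\mathcal MG_A+\Gamma'$. Here $\Gamma'$ is the sum over loci of the flip rate times the increments of $G_A$ and $\varphi$ under that flip. Thus $|\Gamma'|\le2|\theta|\sum_{k\in A}\delta_k(\varphi)$. Since $\mathcal MG_A+|\theta|G_A$ is constant, integrating against $\X_t$ gives the remaining terms.
\end{proof}

To treat selection, extend $U'$ to a compactly supported $\mathcal C^2$ function on $\RR$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:fourier}
U'(z)=\int_\RR e^{\ii\zeta z}\alpha(\zeta)\,\dd\zeta,\qquad c_U:=\int_\RR(1+|\zeta|)|\alpha(\zeta)|\,\dd\zeta<\infty .
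\end{equation}
Given numbers $w_j\geq0$, we write $w_{\av}=\frac1L\sum_jw_j$ and $w_{jk}=w_j+w_k+w_{\av}$.

\begin{lem}\label{lem:sel}
Suppose that at some time $t$ we have $\|\Cov[G,\varphi]\|\leq\sum_j\delta_j(\varphi)w_j$ for all $\varphi\in\mathcal F$. Then at that time, with $C_1=24c_U$,
\[
\|\Cov[\tilde g^k\tilde\varphi,F]\|\leq C_1\sum_j\delta_j(\varphi)\,w_{jk}\qquad\text{for all }k\in[L],\ \varphi\in\mathcal F .
\]
\end{lem}
\begin{proof}
Let $z=\X_t[Z]$ and $h=\tilde g^k\tilde\varphi$. We have $F-LU(z)=\tilde G\int_0^1U'(z+u(Z-z))\,\dd u$. Therefore
\[
\Cov[h,F]=\X_t\big[\tilde h\,(F-LU(z))\big]=\int_0^1\!\!\int_\RR e^{\ii\zeta(1-u)z}\,\Cov\big[G,\tilde h\,e^{\ii\zeta uZ}\big]\,\alpha(\zeta)\,\dd\zeta\,\dd u .
\]
Now
\[
\tilde h=g^k\varphi-\X_t[g^k]\,\varphi-\X_t[\varphi]\,g^k+\big(2\X_t[g^k]\X_t[\varphi]-\X_t[g^k\varphi]\big).
\]
So $\tilde h\,e^{\ii\zeta uZ}$ is a combination of four deterministic elements of $\mathcal F$, with random coefficients bounded by $1,1,1,3$. Each of the four has $\delta_j$ at most $\delta_j(\varphi)+2\cdot\one_{j=k}+2|\zeta|/L$. Minkowski's inequality yields
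\begin{equation}\label{eq:inhom}
\|\Cov[\tilde g^k\tilde\varphi,F]\|\leq12c_U\Big(\sum_j\delta_j(\varphi)w_j+w_k+w_{\av}\Big).
\end{equation}
This proves the lemma when $\delta(\varphi)\geq1$.

When $\delta(\varphi)<1$, telescope:
\[
\varphi=\varphi(1,\dots,1)+\sum_\ell a_\ell\,\varphi^{(\ell)},\qquad\varphi^{(\ell)}=\one_{g^\ell=-1}\prod_{j<\ell}\varphi_j(g^j)\in\mathcal F,
\]
with constants $|a_\ell|\leq\delta_\ell(\varphi)$. The covariance to be bounded is linear in $\varphi$ and vanishes on constants. By \eqref{eq:inhom} applied to each $\varphi^{(\ell)}$, its norm is at most
\[
12c_U\sum_\ell\delta_\ell(\varphi)\Big(w_{\ell k}+\sum_j\delta_j(\varphi)w_j\Big)\leq24c_U\sum_\ell\delta_\ell(\varphi)w_{\ell k}.\qedhere
\]
\end{proof}

\subsection{Controlling linkage disequilibria of all orders}
The following comparison principle will be used twice.

\begin{lem}\label{lem:comp}
Let $E$ be a set. For $e\in E$, let $y_t(e)\geq0$ and $H_t(e)>0$ be such that $y^2$ and $H$ are $\mathcal C^1$ in $t$. Assume that:
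\begin{enumerate}
\item[(i)] the functions $t\mapsto y_t(e)/H_t(e)$ are equicontinuous on compact intervals, and $\sup_eH_t(e)/H_0(e)<\infty$ for each $t$;
\item[(ii)] $y_0\leq H_0/2$;
\item[(iii)] at each time at which $y\leq H$ on all of $E$, we have $\frac12\partial_ty^2\leq-qy^2+H(qH+\partial_tH)$ on $E$.
\end{enumerate}
Then $y\leq H$ at all times.
\end{lem}
\begin{proof}
The function $\sup_ey_t(e)/H_t(e)$ is continuous and starts below $1$. Suppose it first reaches $1$ at time $t$. By (iii), $e^{2qu}(H_u^2-y_u^2)$ is nondecreasing on $[0,t]$. Hence $1-y_t^2/H_t^2\geq\frac34e^{-2qt}H_0^2/H_t^2$. The right side is bounded away from $0$ on $E$, a contradiction.
\end{proof}

Set $C_2=C_1+2|\theta|+1$ and $\eta_0=1/(6C_2)$. Let $(c_{jk})_{j,k\in[L]}$ solve the linear system
\begin{equation}\label{eq:c}
\dot c_{jk}=-\rho r_{jk}c_{jk}+C_2w_{jk},\qquad c_{jk}(0)=1,\qquad w_j=1+\sum_{k\in[L]}c_{jk}.
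\end{equation}
All the $c_{jk}$ remain positive, so $w_j\geq1$. From now on, $w_j$ denotes these functions of time.

\begin{prop}\label{prop:apriori}
For every initial condition, $t\geq0$, $A\subseteq[L]$ and $\varphi\in\mathcal F$,
\begin{equation}\label{eq:apriori}
\|Y_t(A,\varphi)\|\leq\sum_j\delta_j(\varphi)w_j(t),\qquad\EE\Var[G_A]\leq2\sum_{k\in A}w_k(t).
\end{equation}
If $\eta(a)\leq\eta_0$, then
\begin{equation}\label{eq:laplace}
\max_j\int_0^\infty e^{-at}w_j(t)\,\dd t\leq4\eta(a).
\end{equation}
\end{prop}
\begin{proof}
At any given time, the first bound in \eqref{eq:apriori} implies the second, because $\Var[G_A]=\sum_{k\in A}Y_t(A,g^k)$. We prove the first by applying Lemma \ref{lem:comp} to
\[
y_t(A,\varphi)=\|Y_t(A,\varphi)\|,\qquad H_t(A,\varphi)=\sum_j\delta_j(\varphi)\Big(1+\sum_{k\in A}c_{jk}(t)\Big),
\]
on the set of pairs with $\delta(\varphi)>0$. Both functions vanish when $\delta(\varphi)=0$.

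\smallskip
\noindent{\bf Step 1: conditions (i) and (ii).} Subtracting a constant from $\varphi$ shows that $|Y_t-Y_u|\leq3L\,\delta(\varphi)\,|\X_t-\X_u|_{\ell^1}$. Also, $H/\delta(\varphi)$ is a convex combination of functions from a fixed finite family of smooth functions, all at least $1$. Together with \eqref{eq:trivial}, this gives (i). Condition (ii) follows from \eqref{eq:trivial}.

\smallskip
\noindent{\bf Step 2: condition (iii).} Define the order-preserving operator
\[
\mathcal Jy(A,\varphi)=\rho\sum_I\nu(I)\big(y(A\cap I,\varphi_I)+y(A\cap I^c,\varphi_{I^c})\big)+|\theta|\sum_\ell y(A,P_\ell\varphi).
\]
Lemma \ref{lem:ito}, the bound $|\X_t[\varphi_I]|\leq1$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:energy}
\tfrac12\partial_ty^2\leq-qy^2+y\Big(\mathcal Jy+\|\Gamma\|+\sum_{k\in A}\|\Cov[\tilde g^k\tilde\varphi,F]\|\Big)+\tfrac12\delta(\varphi)^2\,\EE\Var[G_A].
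\end{equation}
Consider a time at which $y\leq H$ everywhere, so that \eqref{eq:apriori} holds at that time. Put $\Sigma=\sum_j\sum_{k\in A}\delta_j(\varphi)w_{jk}$.

The term $\delta_j(\varphi)c_{jk}$ survives a recombination exactly when $j$ and $k$ are not separated, and mutation does not increase $H$. Therefore
\[
\mathcal Jy\leq\mathcal JH\leq qH-\rho\sum_j\sum_{k\in A}\delta_j(\varphi)r_{jk}c_{jk}=qH+\partial_tH-C_2\Sigma .
\]
We have $\|\Gamma\|\leq2|\theta|\Sigma$. By Lemma \ref{lem:sel}, the selection terms sum to at most $C_1\Sigma$. Since $\delta(\varphi)\leq H$, the last term of \eqref{eq:energy} is at most $H\delta(\varphi)\sum_{k\in A}w_k\leq H\Sigma$. The choice of $C_2$ now gives (iii), and \eqref{eq:apriori} follows.

\smallskip
\noindent{\bf Step 3: the linear system.} Fix $T<\infty$ and let $m=\max_j\int_0^Te^{-at}w_j\,\dd t$. Integrating \eqref{eq:c} against $e^{-at}$ gives
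\[
(a+\rho r_{jk})\int_0^Te^{-at}c_{jk}\,\dd t\leq1+3C_2m .
\]
Summing over $k$, we get $m\leq1/a+\eta(a)(1+3C_2m)\leq2\eta(a)+m/2$. Let $T\to\infty$ to obtain \eqref{eq:laplace}.
\end{proof}

\subsection{Controlling the linkage of one locus to the genome}\label{sec:root}
In this subsection we assume that $\eta:=\eta(a)\leq\eta_0$. The constants $C$ do not depend on $a$. Fix a locus $j$, a real number $\omega\neq0$ and a reference genotype $\gamma$. For $A\subseteq A_j:=[L]\setminus\{j\}$, set
\[
e_A=\exp\Big(\ii\omega\sum_{k\in A}(g^k-\gamma^k)\Big),\qquad V_t(A)=V_t^\omega(A)=\frac{\Cov[g^j,e_A]}{\ii\omega}.
\]
Then $e_A\in\mathcal F$ and $\delta_k(e_A)\leq2|\omega|\one_{k\in A}$. For $k\in A$ we have $P_ke_A=\chi_ke_{A\setminus\{k\}}$, where the constant $\chi_k$ satisfies $|\chi_k|\leq1$ and $|\chi_k-1|\leq2|\omega|$.

Let $I_j$ be whichever of $I,I^c$ contains $j$. Apply Lemma \ref{lem:ito} to $Y_t(\{j\},e_A)$, for which $\Gamma=0$. It shows that $V_t(A)$ has drift
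\begin{equation}\label{eq:V}
\begin{split}
&\rho\sum_I\nu(I)\big(\X_t[e_{A\setminus I_j}]V_t(A\cap I_j)-V_t(A)\big)\\
&\qquad+|\theta|\sum_{k\in A}\big(\chi_kV_t(A\setminus\{k\})-V_t(A)\big)-(1+|\theta|)V_t(A)+\Xi_t(A),
\end{split}
\end{equation}
where $\Xi_t(A)=\Cov[\tilde g^j\tilde e_A,F]/(\ii\omega)$. The bracket of its martingale part $N$ grows at rate at most $4\Var[e_A]/\omega^2\leq4\Var[G_A]$. By Lemma \ref{lem:sel} and Proposition \ref{prop:apriori},
\begin{equation}\label{eq:Xi}
\|\Xi_t(A)\|\leq2C_1\sum_{k\in A}w_{jk},\qquad\frac{\dd}{\dd t}\EE\langle N,\overline N\rangle_t\leq8\sum_{k\in A}w_k .
\end{equation}
Removing the coefficients $\X_t[e_{A\setminus I_j}]$ and $\chi_k$ from the two sums in \eqref{eq:V} leaves the Markov generator
\[
\mathcal Gu(A)=\rho\sum_I\nu(I)\big(u(A\cap I_j)-u(A)\big)+|\theta|\sum_{k\in A}\big(u(A\setminus\{k\})-u(A)\big).
\]
It satisfies $\mathcal G\one_{k\in A}=-(\rho r_{jk}+|\theta|)\one_{k\in A}$.

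\begin{prop}\label{prop:root}
Let $\varepsilon\in(0,1]$. Let $J\subseteq[L]$ be such that $|V_0(A)|\leq\#(A\cap J)$ almost surely for all $A\subseteq A_j$. There is a positive function $K_t(A)$, increasing in $A$ and independent of $\omega$, such that $\|V_t(A)\|\leq K_t(A)$, $K_0(A)\geq2\#(A\cap J)$, and
\begin{gather}
(\partial_t-\mathcal G)K_t(A)\geq\frac{2C_1+4}{\varepsilon}\sum_{k\in A}w_{jk},\label{eq:super}\\
\int_0^\infty e^{-at}K_t(A)\,\dd t\leq\frac\varepsilon a+2\Lambda_j^a(A\cap J)+\frac{C\eta}{\varepsilon}\Lambda_j^a(A).\label{eq:Kint}
\end{gather}
\end{prop}
By \eqref{eq:trivial}, the choice $J=[L]$ is always allowed.
\begin{proof}
Take $K_t(A)=\varepsilon+\sum_{k\in A}d_k(t)$, where
\[
\dot d_k=-\rho r_{jk}d_k+\frac{2C_1+4}{\varepsilon}w_{jk},\qquad d_k(0)=2\cdot\one_{k\in J}.
\]
Then \eqref{eq:super} holds. Integrating against $e^{-at}$ and using \eqref{eq:laplace} gives \eqref{eq:Kint}.

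Let $v_t(A)=\|V_t(A)\|$. By \eqref{eq:V} and \eqref{eq:Xi},
\[
\tfrac12\partial_tv^2\leq-qv^2+v\Big((\mathcal G+q)v+2C_1\sum_{k\in A}w_{jk}\Big)+4\sum_{k\in A}w_k .
\]
The operator $\mathcal G+q$ preserves order, and $K\geq\varepsilon$. So, at a time when $v\leq K$ everywhere, \eqref{eq:super} bounds the right side by $-qv^2+K(qK+\partial_tK)$. We also have $v_0\le K_0/2$. Lemma \ref{lem:comp}, applied on the finite set of subsets of $A_j$, gives $v\le K$.
\end{proof}

\begin{cor}\label{cor:error}
For every initial condition, every locus $j$ and every $A\subseteq A_j$,
\begin{align}
\int_0^\infty e^{-at}\,\|\Cov[g^j,G_A]\|\,\dd t&\leq C\sqrt{\Lambda_j^a(A)},\label{eq:LD}\\
\int_0^\infty e^{-at}\,\|\mathcal E^j_t\|\,\dd t&\leq C\Big(\sqrt{\Lambda^a_j}+\frac{\eta}{\sqrt L}\Big).\label{eq:E}
\end{align}
\end{cor}
\begin{proof}
For nonempty $A$, take $J=[L]$ and $\varepsilon=\sqrt{\Lambda^a_j(A)}\le1$ in Proposition \ref{prop:root}. This gives
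\begin{equation}\label{eq:Vint}
\int_0^\infty e^{-at}\|V_t^\omega(A)\|\,\dd t\leq C\sqrt{\Lambda_j^a(A)}
\end{equation}
uniformly in $\omega$. Letting $\omega\to0$ and using Fatou's lemma proves \eqref{eq:LD}.

By the mean value theorem,
\[
F=LU(G_{A_j}/L)+g^jU'(\X_t[Z])+h,\qquad|h|\leq C\big(|\tilde Z|+1/L\big).
\]
Take the covariance with $g^j$, and use the antiderivative of \eqref{eq:fourier} for the first term. With $z_j=\frac1L\sum_{k\neq j}\gamma^k$ and $\mathcal R_t=\Cov[g^j,h]$, we obtain
\begin{equation}\label{eq:Erep}
2\mathcal E_t^j=\int_\RR e^{\ii\zeta z_j}\,V_t^{\zeta/L}(A_j)\,\alpha(\zeta)\,\dd\zeta+\mathcal R_t,\qquad\|\mathcal R_t\|\leq\frac{Cw_{\av}(t)}{\sqrt L}.
\end{equation}
The bound on $\mathcal R_t$ uses $\EE\Var[Z]\leq2w_{\av}/L$ and $w_{\av}\geq1$. Now \eqref{eq:E} follows from \eqref{eq:Vint} and \eqref{eq:laplace}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate} and of sufficiency in Theorem \ref{thm:main}}
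In this subsection, $C$ may also depend on $a$ and $T$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Corollary \ref{cor:error} gives, for $k\neq j$,
\begin{equation}\label{eq:final}
\EE\int_0^T|\mathcal E_t^j|\,\dd t\leq C\big(\sqrt{\Lambda_j}+L^{-1/2}\big),\qquad\EE\int_0^T|D_t^{jk}|\,\dd t\leq\frac{C}{\sqrt{1+\rho r_{jk}}} .
\end{equation}
By Jensen's inequality,
\[
\EE\int_0^T\mathcal E_t\,\dd t\leq C\big(\sqrt{\Lambda_{\av}}+L^{-1/2}\big),\qquad
\EE\int_0^TQ_t\,\dd t\leq C\Big(\frac1L+\sqrt{\frac{\Lambda_{\av}}L}\Big)\leq C\Big(\frac1L+\Lambda_{\av}\Big).
\]
Proposition \ref{prop:stab} now gives the bound on $d(\mu_t,\xi_t)$. For the variance, write
\[
L\Var[Z]-\sigma_t^2=4\langle\mu_t-\xi_t,x(1-x)\rangle+\frac1L\sum_j\Cov[g^j,G_{A_j}].
\]
The first term is bounded by $Cd(\mu_t,\xi_t)$, and \eqref{eq:LD} controls the second.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
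In part 1 we have $\eta(a)\leq1/a+\Lambda_{\max}$. In part 2, \eqref{eq:even} with $h=a/\rho$ gives $\eta(a)\leq C_\nu(1/a+\Lambda_{\av})$. In both cases $\Lambda_{\av}\to0$, and there is a fixed $a$ such that $\eta(a)\leq\eta_0$ for all large $L$. Theorem \ref{thm:rate} gives (MF).

Now take distinct loci $\ell_i=\ell_i^L$ with $\Lambda_{\ell_i}\to0$, which is automatic in part 1. Note that $(1+\rho r_{\ell_i\ell_{i'}})^{-1}\le\Lambda_{\ell_i}$ for $i\neq i'$. By \eqref{eq:final} and (MF), the integrals over $[0,T]$ of
\[
|\mathcal E_t^{\ell_i}|,\qquad|\bar s(\mu_t)-\bar s(\xi_t)|,\qquad|D_t^{\ell_i\ell_{i'}}|\quad(i\neq i')
\]
tend to $0$ in $L^1$. In \eqref{eq:p}, the drift $b$ and the rates of the brackets are uniformly bounded. Hence $(p^{\ell_i})_{i\leq n}$ is tight in $\mathcal C([0,T],[0,1]^n)$.

Let $\mathcal A_t$ be the generator of \eqref{eq:PC} and let $\phi\in\mathcal C^2([0,1]^n)$. By It\^o's formula,
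\[
\phi\big((p_t^{\ell_i})_i\big)-\int_0^t\mathcal A_u\phi\big((p_u^{\ell_i})_i\big)\,\dd u
\]
is a martingale up to an error bounded by a constant times the integrals above. Every limit point therefore solves the martingale problem for \eqref{eq:PC} with initial law $\mathfrak P_0$. Uniqueness in law gives (PC).
\end{proof}

\section{Failure of convergence below the threshold}\label{sec:nec}
We start the population from two clones. Until recombination separates them, the alleles of the fitter clone hitchhike on one another. We compute the resulting shift over a time short enough for the estimates of Section \ref{sec:root} to apply, however small $\rho$ may be. The constants $C$ again depend only on $U$ and $\theta^{(\pm)}$.

\subsection{The shift caused by two clones}
Suppose that $\eta=\eta(a)\leq\eta_0$, and put $\tau=1/a\leq\eta$. Let $J\subseteq[L]$ be nonempty. Let $\gamma$ be a genotype equal to $-1$ on $J$, and let $\gamma'$ be obtained from $\gamma$ by flipping all the loci of $J$. Put $J_j=J$ if $j\in J$ and $J_j=\emptyset$ otherwise, and define
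\[
\Delta_j=\sum_{k\in J_j\setminus\{j\}}\int_0^\tau e^{-(\rho r_{jk}+|\theta|)t}\,\dd t .
\]
For $\lambda\geq0$ we have $\frac1{a+\lambda}\leq\int_0^\tau e^{-\lambda t}\dd t\leq\frac e{a+\lambda}$. Hence
\begin{equation}\label{eq:Delta}
e^{-|\theta|}\Lambda_j^a(J_j)\leq\Delta_j\leq e\eta .
\end{equation}

\begin{prop}\label{prop:shift}
Let $\X_0=\frac12(\delta_\gamma+\delta_{\gamma'})$. There is a constant $C_3$, depending only on $U$ and $\theta^{(\pm)}$, such that for every locus $j$,
\[
\Big|\EE p^j_\tau-p_0^j-\tau b(\mu_0,p_0^j)-\tfrac12U'(Z(\gamma))\Delta_j\Big|\leq C_3\Big(\frac{\#J}L\Delta_j+\eta^{3/2}+\frac1{\sqrt L}\Big).
\]
\end{prop}
\begin{proof}
{\bf Step 1: allele frequencies move little.} By \eqref{eq:p} and \eqref{eq:E},
\begin{equation}\label{eq:move}
\|p^k_t-p_0^k\|\leq C\sqrt\eta\qquad\text{for all }k\in[L],\ t\leq\tau .
\end{equation}
Use the notation of Section \ref{sec:root}, with reference genotype $\gamma$. For $k\notin J$ we have $\X_t[|g^k-\gamma^k|]=2|p_t^k-p_0^k|$. Thus, for $t\leq\tau$,
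\begin{equation}\label{eq:psi}
\|\X_t[e_A]-1\|\leq\psi(A):=|\omega|\big(2\#(A\cap J)+C\sqrt\eta\,\#A\big).
\end{equation}

\smallskip
\noindent{\bf Step 2: the mean of $V$.} With $n=\#(A\cap J_j)$, a direct computation gives $V_0(A)=(e^{2\ii\omega n}-1)/(2\ii\omega)$. So $|V_0(A)|\leq n$ and $|V_0(A)-n|\leq|\omega|n^2$. Let $K$ be given by Proposition \ref{prop:root} for the set $J_j$ and $\varepsilon=\sqrt\eta$. By \eqref{eq:Kint} and \eqref{eq:Delta},
\begin{equation}\label{eq:Ktau}
\int_0^\tau K_t(A_j)\,\dd t\leq C(\Delta_j+\eta^{3/2}).
\end{equation}
We compare $u_t(A)=\EE V_t(A)$ with
\[
u^0_t(A)=\sum_{k\in A\cap J_j}e^{-(\rho r_{jk}+|\theta|)t},\qquad\text{which solves}\qquad(\partial_t-\mathcal G)u^0=0 .
\]
Put $\beta=1+|\theta|+2|\theta||\omega|L$. Take expectations in \eqref{eq:V}, and use \eqref{eq:Xi}, \eqref{eq:psi} and the Cauchy--Schwarz inequality. For $t\leq\tau$ this gives
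\begin{equation}\label{eq:defect}
|(\partial_t-\mathcal G)u_t(A)|\leq\rho\sum_I\nu(I)\psi(A\setminus I_j)K_t(A\cap I_j)+\beta K_t(A)+2C_1\sum_{k\in A}w_{jk}.
\end{equation}
Let $\hat K_t(A)=(\psi(A)+\beta t+\varepsilon)K_t(A)$. Since $\psi$ is additive and nonnegative,
\[
(\partial_t-\mathcal G)\hat K_t(A)\geq(\psi(A)+\beta t+\varepsilon)(\partial_t-\mathcal G)K_t(A)+\beta K_t(A)+\rho\sum_I\nu(I)\psi(A\setminus I_j)K_t(A\cap I_j).
\]
By \eqref{eq:super}, this is at least the right side of \eqref{eq:defect}. Moreover $|u_0-u_0^0|\leq|\omega|n^2\le\hat K_0$. The semigroup $e^{t\mathcal G}$ preserves positivity, so Duhamel's formula gives $|u-u^0|\leq\hat K$ on $[0,\tau]$. For $\omega=\zeta/L$ this implies
\begin{equation}\label{eq:uu0}
|u_t(A_j)-u^0_t(A_j)|\leq C(1+|\zeta|)\Big(\frac{\#J}L+\sqrt\eta\Big)K_t(A_j).
\end{equation}

\smallskip
\noindent{\bf Step 3: conclusion.} Neither $u^0$ nor $K$ depends on $\zeta$, and $\int_0^\tau u^0_t(A_j)\,\dd t=\Delta_j$. Insert \eqref{eq:uu0} into \eqref{eq:Erep}, and use \eqref{eq:fourier}, \eqref{eq:Ktau} and \eqref{eq:laplace}:
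\[
\Big|2\int_0^\tau\EE\mathcal E_t^j\,\dd t-U'(z_j)\Delta_j\Big|\leq C\Big(\frac{\#J}L+\sqrt\eta\Big)(\Delta_j+\eta^{3/2})+\frac C{\sqrt L}.
\]
Since $\Delta_j\leq e\eta$, the right side has the required form. We may replace $z_j$ by $Z(\gamma)$, because they differ by $1/L\leq\#J/L$. Finally, \eqref{eq:move} gives
\[
\int_0^\tau\EE|b(\mu_t,p_t^j)-b(\mu_0,p_0^j)|\,\dd t\leq C\eta^{3/2}.
\]
Taking expectations in \eqref{eq:p} completes the proof.
\end{proof}

\subsection{Proof of necessity in Theorem \ref{thm:main}}
We treat both parts together. Suppose that, along a subsequence and for some $c_0>0$, one of the following holds.
\begin{itemize}
\item {\bf Case 1:} $\Lambda_{\max}\geq c_0$. Put $\lambda(a)=\max_j\Lambda_j^a$.
\item {\bf Case 2:} recombination is even and $\Lambda_{\av}\geq c_0$. Put $\lambda(a)=\frac1L\sum_j\Lambda_j^a$.
\end{itemize}
We construct admissible initial conditions for which (PC) fails with $n=1$ in Case 1, and (MF) fails in Case 2.

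\smallskip
\noindent{\bf Step 1: the parameters.} Since $a+\rho r_{jk}\leq a(1+\rho r_{jk})$, we have $\lambda(a)\geq c_0/a$ along the subsequence. Also $\eta(a)\leq C_\nu(1/a+\lambda(a))$, where we take $C_\nu=1$ in Case 1. So there is $c_1>0$ such that, along the subsequence,
\[
\lambda(a)\geq c_1\eta(a)\qquad\text{for all }a\geq1 .
\]
Choose $z_*\in(-1,1)$ with $U'(z_*)\neq0$. Choose $h>0$ with $z_*<1-2h$ and $C_3h<|U'(z_*)|/4$. Fix $\eta\in(0,\eta_0]$, to be taken small at the end. The function $\eta(\cdot)$ is continuous, is at least $1$ at $a=1$, and tends to $0$ at infinity. Hence there is $a=a_L$ with $\eta(a_L)=\eta$. Let $\tau=1/a_L$.

\smallskip
\noindent{\bf Step 2: the initial condition.} For large $L$, we choose a set $J$ of size $m=\lceil hL\rceil+1$.

In Case 1, let $\ell$ maximize $\Lambda^a_\ell$. Let $J$ consist of $\ell$ and the $m-1$ other loci $k$ with the smallest $r_{\ell k}$. Then $\Lambda_\ell^a(J)\geq h\lambda(a)$. Set $\pi_t=p_t^\ell$ and $\Delta=\Delta_\ell$.

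In Case 2, a uniformly random set of size $m$ contains a given pair of loci with probability at least $h^2$. So some $J$ satisfies $\frac1L\sum_{j\in J}\Lambda_j^a(J)\geq h^2\lambda(a)$. Set $\pi_t=\frac1L\sum_jp_t^j$ and $\Delta=\frac1L\sum_j\Delta_j$.

In both cases, \eqref{eq:Delta} gives $\Delta\geq e^{-|\theta|}h^2c_1\eta$ along the subsequence. Since $z_*<1-2h$, we can choose $\gamma$ equal to $-1$ on $J$ with $Z(\gamma)\to z_*$. The initial conditions $\X_0=\frac12(\delta_\gamma+\delta_{\gamma'})$ are then admissible, with
\[
m_0=\Big(\frac{1-z_*}2-h\Big)\delta_0+h\,\delta_{1/2}+\frac{1+z_*}2\,\delta_1 .
\]

\smallskip
\noindent{\bf Step 3: the contradiction.} Let $\bar p$ solve \eqref{eq:PC} with $n=1$, started from $1/2$ in Case 1 and from the law $m_0$ in Case 2. The convergence that we wish to disprove would imply
\begin{equation}\label{eq:contra}
\sup_{t\leq1}|\EE\pi_t-\EE\bar p_t|\longrightarrow0 .
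\end{equation}
For $t\le1$ we have $\EE|\bar p_t-\bar p_0|+|\bar s(\xi_t)-\bar s(m_0)|\leq C\sqrt t$. Since $\tau\le\eta$, it follows that
\[
\big|\EE\bar p_\tau-\EE\bar p_0-\tau\,\EE b(m_0,\bar p_0)\big|\leq C\eta^{3/2}.
\]
Compare this with Proposition \ref{prop:shift}, taken at $j=\ell$ in Case 1 and averaged over $j$ in Case 2. Since $\mu_0\to m_0$, we obtain along the subsequence
\begin{align*}
|\EE\pi_\tau-\EE\bar p_\tau|&\geq\Big(\tfrac12|U'(Z(\gamma))|-C_3\frac mL\Big)\Delta-C\eta^{3/2}-o(1)\\
&\geq\tfrac14|U'(z_*)|\,e^{-|\theta|}h^2c_1\,\eta-C\eta^{3/2}-o(1).
\end{align*}
None of the constants depends on $\eta$. For $\eta$ small enough, the right side has a positive limit. This contradicts \eqref{eq:contra} and completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
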